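\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip\labelsep}
{\hfill$\Box$\par\medskip}

\title{A short proof of the existence of CMC foliations\\ of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meeks and P\'erez that the closed
$n$-manifolds carrying a transversely oriented foliation by hypersurfaces of
constant mean curvature, for some Riemannian metric, are exactly those of Euler
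characteristic zero, and that for $n\geq 2$ the mean curvature can be made to
change sign. Starting from a foliation provided by Thurston's theorem, we insert
finitely many Reeb components, all of the same sign, and obtain the metric from
a finite sum of explicit vector fields. One elementary argument covers all
dimensions $n\geq 2$, with or without orientability.
\end{abstract}

\section{Introduction.}
In this paper everything is of class $C^\infty$, foliations have codimension
one, and a closed manifold is compact, connected and without boundary, but
possibly non-orientable. Let $\cF$ be a transversely oriented foliation of a
closed Riemannian $n$-manifold $X$, with positive unit normal field $N$. Its
{\em mean curvature function} $H_\cF$ is given by
\begin{equation}
\label{eq:H}
(n-1)H_\cF=\sum_{i=1}^{n-1}\langle\nabla_{E_i}E_i,N\rangle=-\Div N,
\end{equation}
where $\nabla$ is the Levi-Civita connection of $X$ and $E_1,\ldots,E_{n-1}$ is
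a local orthonormal frame of $T\cF$. We call $\cF$ a {\em CMC foliation} if
$H_\cF$ is constant on each leaf, and {\em non-minimal} if $H_\cF\not\equiv 0$.

Our purpose is to give a simple proof of the following result of Meeks and
P\'erez (Theorem~1.1 in~\cite{mp}), who attribute the orientable case to
Oshikiri.

\begin{theorem}[Existence Theorem for CMC Foliations]
\label{main}
Let $X$ be a closed $n$-manifold. There exist a Riemannian metric on $X$ and a
CMC foliation for this metric if and only if $\chi(X)=0$. If $\chi(X)=0$ and
$n\geq2$, they can be chosen so that the foliation is non-minimal.
\end{theorem}

Theorem~\ref{main} includes Thurston's theorem~\cite{th} that a closed manifold
with $\chi(X)=0$ can be foliated. As in~\cite{mp}, that result is the starting
point, and the task is to pass from an arbitrary foliation to a CMC foliation.
We do this in the following form.

\begin{theorem}
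\label{main2}
Let $\cF_0$ be a transversely oriented foliation of a closed $n$-manifold $X$,
$n\geq2$. There exist a Riemannian metric on $X$ and a CMC foliation $\cF$ such
that:
\begin{enumerate}
\item $\cF$ agrees with $\cF_0$ outside pairwise disjoint tubular neighborhoods
of finitely many closed transversals to $\cF_0$.
\item $H_\cF(X)=[-1,1]$, with $H_\cF=-1$ outside these neighborhoods and
$H_\cF=1$ near the transversals.
\end{enumerate}
\end{theorem}

The proof in~\cite{mp}, which is also outlined in the survey~\cite{mpt}, makes
the leaves minimal outside a collection of Reeb components, inserted in pairs of
opposite signs. The components are placed with the help of Haefliger's
compactness theorem for compact leaves~\cite{hae}, and their metrics come from
the ODE for rotational CMC hypersurfaces. The metric on the rest of $X$ comes
from a non-orientable extension of Sullivan's tautness theorem~\cite{sul},
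applied to an auxiliary closed manifold, and the pieces are matched by Moser's
theorem on volume forms~\cite{mos}. Surfaces are treated separately. For
orientable $X$, a second argument in~\cite{mp} obtains the metric from
Oshikiri's characterization of mean curvature functions~\cite{osh1,osh2}. The
theorems of Sullivan and Oshikiri both rest on the Hahn--Banach theorem.

None of these results is needed here. The reason is that we ask for negative,
rather than zero, mean curvature outside the Reeb components. By (\ref{eq:H}),
we then look for a transverse vector field which has a source at every outside
point and whose sinks are the Reeb components. The divergence now has to satisfy
an inequality instead of an equation, so we may treat one point at a time and
add up the results. Also, since all the Reeb components are sinks, it does not
matter which of them is reached from a given point.

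Several of our ingredients are borrowed. Turbularization goes back to Reeb
(see~\cite{cc}), and the band of compact leaves across which the mean curvature
varies is that of the enlarged Reeb components of~\cite{mp}. Closing up an orbit
in a flow box is the classical way to find a closed transversal.
Lemma~\ref{metric} is a form of the calculation of Rummler~\cite{rum} and
Sullivan~\cite{sul}, which also underlies Oshikiri's work. Adding finitely many
fluxes concentrated along closed transversals is a standard way to find a
volume-preserving flow transverse to a taut foliation; see e.g., Theorem~6.1 in
Kazez and Roberts~\cite{kr}. Lemma~\ref{transport} adapts this device to paths
with end points, by means of the continuity equation familiar from~\cite{mos}.
Our contribution is the one-sided arrangement described above, together with the
choice of transversals in Lemma~\ref{transversals} that makes it possible.

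The paper is organized as follows. Section~\ref{sec2} contains two lemmas on the
divergence of vector fields. In Section~\ref{sec3} we write down the local model
for the Reeb components. Both theorems are proved in Section~\ref{sec4}.

\section{Preliminaries.}
\label{sec2}
Let $X$ be a closed $n$-manifold, $n\geq2$. We write a transversely oriented
foliation of $X$ as $\cF=\ker\alpha$, where $\alpha$ is a nowhere zero
$1$-form with $\alpha\wedge d\alpha=0$ that is positive on the transverse
orientation. To avoid orientations of $X$, we measure volume with a positive
density $\mu$. If $\mu=m\,|dx_1\cdots dx_n|$ in local coordinates, the
divergence of a vector field $V$ is $\Div_\mu V=m^{-1}\sum_i\partial_i(mV^i)$.
Thus ${\cal L}_V(h\mu)=\Div_\mu(hV)\,\mu$ for every function $h$, and
\begin{equation}
\label{eq:div}
\Div_{w\mu}(V/w)=w^{-1}\Div_\mu V\quad\mbox{for every function }w>0.
\end{equation}

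The first lemma says that to prescribe the mean curvature, it is enough to
prescribe the divergence of a transverse field up to a positive factor.

\begin{lemma}
\label{metric}
Let $V$ be a vector field on $X$ with $\alpha(V)>0$. Suppose that
$\Div_\mu V=-(n-1)wH$, where $w,H$ are smooth functions and $w>0$. Then
$H_\cF=H$ for some Riemannian metric on $X$.
\end{lemma}
\begin{proof}
Take a metric for which $N=V/w$ is a unit field orthogonal to $\cF$. If we
multiply its restriction to $T\cF$ by a function $\lambda>0$, then $N$ remains
the unit normal and the volume density is multiplied by $\lambda^{(n-1)/2}$.
Since $n\geq2$, we can choose $\lambda$ so that the volume density becomes
$w\mu$. By (\ref{eq:H}) and (\ref{eq:div}),
$(n-1)H_\cF=-w^{-1}\Div_\mu V=(n-1)H$.
\end{proof}

\begin{definition}
{\rm A path $c\colon[0,1]\to X$ is {\em ascending} if $\alpha(c'(0))>0$ and
$\alpha(c'(t))\geq0$ for all $t$. It need not be embedded or immersed.}
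\end{definition}

\begin{lemma}
\label{transport}
Let $c$ be an ascending path from $x$ to $x'$, and let $U,U'$ be open
neighborhoods of $x,x'$. There exist a vector field $W$ on $X$ and functions
$h_0,h_1\geq0$, supported in $U,U'$ respectively, such that
\[
\alpha(W)\geq0,\qquad \Div_\mu W=h_0-h_1,
\]
and both $\alpha(W)$ and $h_0$ are positive at $x$.
\end{lemma}
\begin{proof}
Fix a vector field $Z$ with $\alpha(Z)=1$, and let $b(t)=\alpha(c'(t))\geq0$.
The vectors $c'(t)-b(t)Z$ form a section of $T\cF$ along the graph of $c$, which
is a compact submanifold of $[0,1]\times X$. Extend this section to a
time-dependent vector field $Y_t$ on $X$ tangent to $\cF$, and let
$Z_t=b(t)Z+Y_t$. Then $\alpha(Z_t)=b(t)$, and the flow $\varphi_t$ of $Z_t$
satisfies $\varphi_t(x)=c(t)$.

Choose $h_0\geq0$ supported in $U\cap\varphi_1^{-1}(U')$ with $h_0(x)>0$, and
define $h_t\geq0$ by $\varphi_t^*(h_t\mu)=h_0\mu$. Then $h_1$ is supported in
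$U'$, and differentiating in $t$ gives $\partial_th_t+\Div_\mu(h_tZ_t)=0$.
Therefore the vector field
\[
W=\int_0^1h_tZ_t\,dt
\]
has divergence $h_0-h_1$. Finally, $\alpha(W)=\int_0^1b(t)h_t\,dt\geq0$, and at
the point $x$ the integrand is positive for $t=0$.
\end{proof}

\section{A rotationally symmetric model of Reeb type.}
\label{sec3}
Let $\ov\D(\rho)$ be the closed disk of radius $\rho$ about the origin of
$\R^{n-1}$. By a {\em tube} we mean a quotient
\[
T=\big(\ov\D(6)\times\R\big)\big/\,(y,\theta+1)\sim(Ay,\theta),
\qquad A\in O(n-1).
\]
Whatever $A$ is, the function $r=|y|$, the form $d\theta$, the vector fields
$\partial_\theta$ and $r\partial_r=\sum_iy_i\partial_{y_i}$, and the density
$\mu_T=|dy\,d\theta|$ are well defined on $T$. We now define a foliation, a
function and a vector field on $T$.

Choose $a\colon[0,6]\to[0,1]$ with $a=1$ near $0$ and on $[4,6]$, and
$a^{-1}(0)=[1,3]$. The form
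\[
\beta=a(r)\,d\theta-(1-a(r))\,dr
\]
is smooth and nowhere zero, and $\beta\wedge d\beta=0$ because
$d\beta=a'\,dr\wedge d\theta$. The foliation $\ker\beta$ has a Reeb component
$\{r\leq1\}$, surrounded by a band $\{1\leq r\leq3\}$ of compact leaves on which
$r$ is constant. We record that:
\begin{enumerate}[(E1)]
\item $\beta=d\theta$ on $\{r\geq4\}$, and $\beta(-\partial_r)\geq0$ on
$\{r>0\}$.
\end{enumerate}

Next choose a non-increasing function $\eta\colon[0,6]\to[-1,1]$ with $\eta=1$
on $[0,1]$, $\eta=-1$ on $[3,6]$ and $\eta(r)=2-r$ near $r=2$. Since
$d\eta\wedge\beta=a\eta'\,dr\wedge d\theta=0$, we have:
\begin{enumerate}[(E1)]
\setcounter{enumi}{1}
\item $\eta(r)$ is constant on the leaves of $\ker\beta$, and it has the sign of
$2-r$.
\end{enumerate}

Lastly, choose a non-increasing function $\zeta$ on $[0,6]$ with $\zeta=1$ on
$[0,3]$, $\zeta>0$ on $[0,5)$ and $\zeta=0$ on $[5,6]$. Define
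\[
R=u(r)\,(\partial_\theta-r\partial_r),\qquad
\mbox{where } u(r)=\zeta(r)\,e^{-(n-1)r^2/8}.
\]
Then $\beta(R)=\big(a+(1-a)r\big)u$, and
\begin{equation}
\label{eq:divR}
\Div_{\mu_T}R=-(n-1)u-ru'=\frac{n-1}{4}(r^2-4)\,u-r\zeta'\,e^{-(n-1)r^2/8}.
\end{equation}
Consequently:
\begin{enumerate}[(E1)]
\setcounter{enumi}{2}
\item $R=0$ on $\{r\geq5\}$. On $\{r<5\}$, $\beta(R)>0$ and $\Div_{\mu_T}R$ has
the sign of $r-2$.
\end{enumerate}

\section{The proofs of Theorems~\ref{main} and~\ref{main2}.}
\label{sec4}
We first deduce Theorem~\ref{main} from Theorem~\ref{main2}. The unit normal to
a CMC foliation of $X$ has no zeros, so $\chi(X)=0$ by the Poincar\'e--Hopf
theorem. Conversely, suppose that $\chi(X)=0$. If $n=1$, then $X$ is a circle
foliated by its points, and the curvature condition is vacuous. If $n\geq2$,
Hopf's theorem (Theorem~39.7 in~\cite{st}) gives a nowhere zero vector field on
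$X$, and hence a transversely oriented hyperplane field. By Theorem~1(b) in
Thurston~\cite{th}, every hyperplane field on a closed manifold is homotopic to
the tangent field of a smooth foliation. Thus $X$ has a transversely oriented
foliation $\cF_0$, and Theorem~\ref{main2} provides a non-minimal CMC foliation.

It remains to prove Theorem~\ref{main2}. Write $\cF_0=\ker\alpha_0$, and fix a
vector field $N_0$ with $\alpha_0(N_0)>0$.

\subsection{Choosing the closed transversals.}
\begin{lemma}
\label{transversals}
There is a finite union $\Gamma$ of pairwise disjoint, embedded closed
transversals to $\cF_0$ such that every orbit of $N_0$, starting from any point
of $X$, meets at some positive time a leaf of $\cF_0$ that intersects $\Gamma$.
\end{lemma}
\begin{proof}
Around each point there are coordinates $(y,t)\in\R^{n-1}\times\R$ in which the
leaves are given by $t=$ constant and $N_0$ is a positive multiple of
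$\partial_t$: take for $t$ a transverse coordinate of $\cF_0$, and for $y$ a set
of $n-1$ independent local first integrals of $N_0$. Hence $X$ is covered by
finitely many compact {\em boxes}, each of the form $\ov\D(1)\times[0,1]$ inside
such a chart. An orbit of $N_0$ that visits a box crosses it from bottom to top
along a segment $\{y\}\times[0,1]$, and so meets all of its plaques
$\ov\D(1)\times\{t\}$.

Among all finite, possibly empty, unions of pairwise disjoint embedded closed
transversals, let $\Gamma$ be one that meets the largest number of our boxes.
Let $O$ be the part of an orbit corresponding to positive times, and suppose
that $O$ misses all leaves that intersect $\Gamma$. Some box $B$ is visited by
$O$ at arbitrarily large times. Since $O$ meets every plaque of $B$, both $O$
and $B$ are disjoint from $\Gamma$.

Let $\sigma\subset O$ be the arc between two consecutive crossings of $B$ (these
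crossings may trace the same segment if the orbit is periodic). It is embedded,
runs from a point $(y_0,1)$ to a point $(y_1,0)$, and otherwise avoids $B$.
Close up $\sigma$ by an arc $t\mapsto(y(t),t)$ in $B$, with $y(t)=y_1$ near
$t=0$ and $y(t)=y_0$ near $t=1$. The result is a smooth, embedded closed
transversal in $O\cup B$. It meets $B$ and is disjoint from $\Gamma$, so adding
it to $\Gamma$ contradicts maximality.
\end{proof}

\subsection{Constructing the foliation.}
Let $\gamma=\R/\Z$ be a component of $\Gamma$, parameterized in the positive
direction. For an auxiliary metric, the exponential map of the leaves embeds a
small disk bundle in $T\cF_0|_\gamma$ as a neighborhood of $\gamma$, and sends
fibers into leaves. A Euclidean vector bundle over a circle is the mapping torus
of an orthogonal map. So, after rescaling the fibers, the components of $\Gamma$
are the cores $\{r=0\}$ of pairwise disjoint tubes in $X$, on each of which
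$\alpha_0$ is a positive multiple of $d\theta$. Multiplying $\alpha_0$ by a
positive function, we may assume that $\alpha_0=d\theta$ on the tubes. Fix a
positive density $\mu$ on $X$ that equals $\mu_T$ on each tube $T$.

Extend $r$ continuously to $X$ by setting $r=6$ outside the tubes, and extend
$R$ by zero. Define
\[
\alpha=\left\{\begin{array}{ll}\beta&\mbox{on the tubes,}\\
\alpha_0&\mbox{elsewhere,}\end{array}\right.
\qquad \cF=\ker\alpha,\qquad H=\eta(r).
\]
By (E1) and (E2), $\cF$ is a smooth, transversely oriented foliation of $X$, and
$H$ is a smooth function which is constant on its leaves. Moreover,
$H(X)=[-1,1]$, with $H=1$ near $\Gamma$ and $H=-1$ outside the tubes. So
Theorem~\ref{main2} will follow once we find a metric with $H_\cF=H$.

\begin{lemma}
\label{paths}
Each point $x$ of the compact set $K=\{r\geq5\}$ is joined to $\Gamma$ by a path
that is ascending for $\alpha$.
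\end{lemma}
\begin{proof}
By Lemma~\ref{transversals}, we can go from $x$ to $\Gamma$ by following $N_0$
for a positive time and then moving in a leaf of $\cF_0$. Stop at the first
point of this path where $r=4$. Up to that point $\alpha=\alpha_0$, so $\alpha$
is non-negative on the velocity, and it is positive on the initial velocity.
From that point, move radially to the core of the tube that has been reached;
by (E1), $\alpha$ remains non-negative on the velocity. A non-decreasing
reparameterization that pauses at the corners makes the path smooth.
\end{proof}

\subsection{Producing the metric.}
For each $x\in K$, apply Lemma~\ref{transport} to the path of Lemma~\ref{paths},
with $U=\{r>4\}$ and $U'=\{r<1\}$. We obtain a vector field $W_x$ with
$\alpha(W_x)\geq0$ on $X$, whose divergence is non-positive on $\{r<1\}$, zero
on $\{1\leq r\leq4\}$ and non-negative on $\{r>4\}$. Furthermore, $\alpha(W_x)$
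and $\Div_\mu W_x$ are both positive on a neighborhood of $x$. Finitely many of
these neighborhoods, corresponding to points $x_1,\ldots,x_k$, cover $K$. Let
\[
V=R+W_{x_1}+\cdots+W_{x_k}.
\]

The form $\alpha$ is non-negative on every summand. It is positive on $R$ at the
points outside $K$, by (E3), and on some $W_{x_i}$ at each point of $K$. Hence
$\alpha(V)>0$ on $X$. In the same way, (E3) and the signs of the
$\Div_\mu W_{x_i}$ give
\[
\Div_\mu V<0\ \mbox{ on }\{r<2\},\qquad \Div_\mu V>0\ \mbox{ on }\{r>2\}.
\]
By (E2), the function
\[
w=-\frac{\Div_\mu V}{(n-1)H}
\]
is therefore smooth and positive on $\{r\neq2\}$. Near $\{r=2\}$ we have
$\Div_\mu V=\Div_\mu R$, $\zeta'=0$ and $H=2-r$, so (\ref{eq:divR}) gives
$w=\frac14(r+2)\,u(r)$ there. Thus $w$ extends to a smooth positive function on
$X$, and $\Div_\mu V=-(n-1)wH$ everywhere. Lemma~\ref{metric} now yields a
Riemannian metric with $H_\cF=H$. This proves Theorem~\ref{main2}, and with it
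Theorem~\ref{main}. \hfill$\Box$

\begin{remark}
{\rm
\begin{enumerate}[(i)]
\item The forms $\alpha_0$ and $\alpha$ agree outside the tubes, and inside them
both are positive on $\partial_\theta-r\partial_r$. Hence
$(1-s)\alpha_0+s\alpha$ is nowhere zero for $s\in[0,1]$. By Thurston's theorem,
for $n\geq2$ every homotopy class of transversely oriented hyperplane fields on
$X$ contains the tangent field of a foliation that is CMC and non-minimal for
some metric.
\item The examples of~\cite{mp} have additional features which are not part of
Theorem~\ref{main} and are not claimed for ours: for $n\geq3$, their leaves are
minimal outside the enlarged Reeb components, and the metric is rotationally
symmetric inside them. The structure theorem of~\cite{mp} for arbitrary
non-minimal CMC foliations is an independent result, which we neither use nor
reprove.
\end{enumerate}
}
\end{remark}

\end{document}
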